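\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ov}{\overline}

\title{Local exact controllability to trajectories of a fluid--elastic shell interaction problem with a control in the fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous incompressible fluid, in dimension two or three, bounded by an elastic shell of arbitrary smooth shape. The fluid obeys the Navier--Stokes system in the moving domain. The shell moves in the normal direction and obeys a structurally damped fourth order equation, which may be quasilinear. We prove that this free boundary problem is locally exactly controllable to every smooth trajectory, in any time, by a force supported in an arbitrarily small part of the fluid. No control acts on the shell. For the rest states of a periodic channel, the vertical component of the force can also be removed. The proof rests on a Carleman estimate for the Oseen system in a moving domain that uses no boundary condition and contains no boundary integral.
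\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\in\{2,3\}$, and let $\Omega$ be a bounded connected open set with $C^\infty$ boundary, either in $\mathbb R^d$ or in the quotient of $\mathbb R^d$ by periods in some coordinate directions. We suppose that $\partial\Omega$ is the disjoint union of two closed sets: a rigid wall $\Gamma_0$, possibly empty, and a non empty elastic wall $\Gamma$. Typical examples are a periodic channel, a periodic tube and a closed capsule.

Let $n$ be the outward unit normal to $\partial\Omega$. We fix an open interval $\mathcal I\ni0$ such that $(s,r)\mapsto s+rn(s)$ is a diffeomorphism from $\Gamma\times\mathcal I$ onto an open set $\mathcal U$, with $\mathcal U\cap\Omega=\{r<0\}$ and $\mathcal U\cap\Gamma_0=\emptyset$. A displacement $h:\Gamma\to\mathcal I$ determines a deformed wall and a fluid domain:
\[
\iota_h(s)=s+h(s)n(s),\qquad \Gamma_h=\iota_h(\Gamma),\qquad
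\F_h=(\Omega\setminus\mathcal U)\cup\{s+rn(s)\in\mathcal U\ ;\ r<h(s)\}.
\]
We write $N_h(s)$ for the outward unit normal to $\F_h$ at $\iota_h(s)$, multiplied by the surface Jacobian of $\iota_h$.

The fluid velocity $U$ and the pressure $P$ satisfy
\begin{equation}\label{NS}
\left\{\begin{array}{rl}
\partial_tU+(U\cdot\nabla)U-\dv\mathbb T(U,P)=g+f1_{\mathcal O}&\text{in }\F_{h(t)},\\
\dv U=0&\text{in }\F_{h(t)},
\end{array}\right.
\end{equation}
where $\mathbb T(U,P)=2\nu D(U)-PI_d$, $D(U)=\frac12(\nabla U+\nabla U^\top)$ and $\nu>0$. The function $f$ is the control and $\mathcal O$ is an open set. The equation of the shell is
\begin{equation}\label{shell}
\partial_t^2h-\gamma\Delta_\Gamma\partial_th+\mathcal E(h)=-n\cdot(\mathbb T(U,P)\circ\iota_h)N_h+g_S\quad\text{on }\Gamma,
\end{equation}
with $\gamma>0$. The forces $g(t,x)$ and $g_S(t,s)$ are given $C^\infty$ functions, possibly zero. The no-slip and initial conditions are
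\begin{gather}
U=0\ \text{ on }\Gamma_0,\qquad U\circ\iota_h=(\partial_th)\,n\ \text{ on }\Gamma,\label{BC}\\
U(0)=U^0\in H^1(\F_{h^0}),\qquad h(0)=h^0\in H^3(\Gamma),\qquad \partial_th(0)=h^1\in H^1(\Gamma),\label{IC}
\end{gather}
and the data are required to be compatible:
\begin{equation}\label{CC}
\dv U^0=0\ \text{ in }\F_{h^0},\qquad U^0=0\ \text{ on }\Gamma_0,\qquad U^0\circ\iota_{h^0}=h^1n\ \text{ on }\Gamma.
\end{equation}

On $\Gamma$, the symbol $\nabla$ is the covariant derivative. We assume that the elastic operator has the form
\begin{equation}\label{elastic}
\mathcal E(h)=E\cdot\nabla^4h+E'\cdot\nabla^3h+E''\cdot(\nabla^2h\otimes\nabla^3h)+\sum_{k=0}^3E_k\cdot(\nabla^2h)^{\otimes k},
\end{equation}
where the coefficients are tensors depending smoothly on $(s,h,\nabla h)$, and $E\cdot\varsigma^{\otimes4}>0$ for every covector $\varsigma\neq0$. This covers the plate operator $k_1\Delta_\Gamma^2-k_2\Delta_\Gamma$ with $k_1>0$ and the linear Koiter operator of \cite{LR}. It also covers the first variation of the nonlinear bending energy, that is, of the integral over $\Gamma_h$ of the squared mean curvature.

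A solution is called \emph{strong} if $h\in L^2(0,T;H^4(\Gamma))\cap H^2(0,T;L^2(\Gamma))$ takes its values in $\mathcal I$, and if $U$, $\nabla U$, $\nabla^2U$, $\partial_tU$, $P$, $\nabla P$ are square integrable on $\{0<t<T,\ x\in\F_{h(t)}\}$. A \emph{smooth trajectory} is a solution $(\ov U,\ov P,\ov h)$ of \eqref{NS}--\eqref{BC} with $f=0$ that is $C^\infty$ up to the boundary for $t\in[0,T]$. It need not be small or stationary. We fix a smooth extension of $\ov U(0)$ to the whole space.

We can now state our results.

\begin{Theorem}\label{main}
Let $T>0$, let $(\ov U,\ov P,\ov h)$ be a smooth trajectory, and let $\mathcal O$ be an open set that meets $\F_{\ov h(0)}$. There exist $\varepsilon,C>0$ with the following property. Assume that $(U^0,h^0,h^1)$ satisfies \eqref{CC}, that $|\F_{h^0}|=|\F_{\ov h(0)}|$, and that
\[
\varepsilon_0:=\|U^0-\ov U(0)\|_{H^1(\F_{h^0})}+\|h^0-\ov h(0)\|_{H^3(\Gamma)}+\|h^1-\partial_t\ov h(0)\|_{H^1(\Gamma)}\le\varepsilon .
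\]
Then there exist a control $f$ with $\|f\|_{L^2((0,T)\times\mathcal O)}\le C\varepsilon_0$ and a strong solution of \eqref{NS}--\eqref{IC} such that
\[
h(T)=\ov h(T),\qquad\partial_th(T)=\partial_t\ov h(T),\qquad U(T)=\ov U(T).
\]
\end{Theorem}

The condition on the volumes is necessary, because $|\F_{h(t)}|$ is constant whatever the control.

\begin{Theorem}\label{reduced}
Let $\Omega$ be the channel $\{0<x_d<1\}$, periodic in $x_1,\dots,x_{d-1}$, with $\Gamma_0=\{x_d=0\}$ and $\Gamma=\{x_d=1\}$. Assume that $\ov U=0$ and that $\ov h$, $g$, $g_S$ do not depend on time. Then Theorem \ref{main} holds with a control whose last component is zero.
\end{Theorem}

Strong solutions of systems of this type are studied in \cite{GH} for a beam and in \cite{BMSS} for linear shells in dimension three. Feedback stabilization of the two-dimensional problem is obtained in \cite{Ray,BaT}.

For the Navier--Stokes system in a fixed domain, local exact controllability to trajectories is classical; see \cite{FGIP}. When the fluid contains a rigid body, local null controllability is proved in \cite{BO,IT} in dimension two, in \cite{BG} in dimension three, and by Djebour \cite{Dj} under Navier slip conditions. Controllability to trajectories of a simplified one-dimensional model is proved in \cite{Im}. For a deformable wall, simplified models are treated in \cite{Mi,BT1,BDZ}.

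The results closest to ours are due to Buffe and Takahashi. They concern the two-dimensional periodic channel with a linear damped beam, and the target is the flat rest state. Local null controllability is proved in \cite{BT2} with controls in the fluid and on the beam, and in \cite{BT3} with one scalar control in the fluid. The latter result corresponds to the case $d=2$, $\ov h=0$ of Theorem \ref{reduced}. To our knowledge, the problem was open in dimension three, for curved walls, and for targets other than rest, even with an additional control on the wall. Theorem \ref{main} settles these three cases together.

Our starting point is the method of \cite{Dj}, which builds on \cite{BG,CG}. One takes the curl of the adjoint fluid equation, applies to the vorticity a parabolic Carleman estimate that requires no boundary condition, and recovers the velocity by an elliptic Carleman estimate. The remaining boundary terms carry the smallest weight, which depends only on time. They can therefore be absorbed by regularity estimates for the coupled system.

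An elastic wall raises two new difficulties. First, it has infinitely many degrees of freedom, so its state cannot be recovered from the fluid by equivalence of norms. Second, the linearization around a trajectory is set in a moving domain, and its adjoint contains nonlocal terms. We handle both by pushing the above idea until the boundary disappears from the Carleman estimate. We cut off the solution at a small, time-dependent distance from the wall, chosen so that the weight beats every polynomial loss. This bounds a negative norm of the fluid velocity by the observation and a small remainder (Proposition \ref{carl}). A separate argument, with weights depending only on time, bounds the whole state by that negative norm (Lemma \ref{structure}). No Carleman estimate for the shell is needed.

The damping is essential in our proof, since we use maximal regularity. We do not treat walls with a clamped edge, or targets of low regularity.

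Section \ref{sec2} contains the functional setting and a maximal regularity theorem. The system is transported to a fixed domain and linearized in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} contain the Carleman estimates for the fluid and for the coupled system. We control the linearized system in Section \ref{sec6} and prove both theorems in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

We fix the trajectory and set
\[
h_*=\ov h(0),\qquad\F=\F_{h_*},\qquad\iota=\iota_{h_*},\qquad\F(t)=\F_{\ov h(t)}.
\]
We also fix an open ball $B$ with $\ov B\subset\mathcal O\cap\F$. All our controls vanish outside $B$. Functions on $\Gamma$ are extended to $\mathcal U$ as functions independent of $r$. Let $j(s,r)>0$ be the Jacobian defined by $dx=j\,d\Gamma\,dr$. Then $\dv(\varphi n/j)=\partial_r\varphi/j$ for any function $\varphi$, and $n\cdot N_h=j(\cdot,h)$.

Let $\kappa\in C^\infty(\ov\F)$ be a function of $r-h_*(s)$ that equals $1$ near $\Gamma_{h_*}$ and vanishes outside a thin collar of $\Gamma_{h_*}$ disjoint from $\ov B$. If $h\in H^3(\Gamma)$ and $\|h-h_*\|_{L^\infty}\le r_1$, with $r_1$ small, then
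\[
X_h(y)=y+\kappa(y)\,\big((h-h_*)n\big)(y)
\]
is increasing along each normal segment and is a $C^1$ diffeomorphism from $\ov\F$ onto $\ov{\F_h}$. It is the identity on $B$ and near $\Gamma_0$. The Piola transform $\mathcal P_h$ is defined by
\[
(\mathcal P_hu)\circ X_h=(\det\nabla X_h)^{-1}\,\nabla X_h\,u .
\]
It maps divergence free fields onto divergence free fields, and
\begin{equation}\label{piola}
\int_{\F_h}\Theta\cdot\mathcal P_hu\,dx=\int_\F\nabla X_h^\top(\Theta\circ X_h)\cdot u\,dy .
\end{equation}
Near $\Gamma_{h_*}$, the map $X_h$ shifts $r$ by $h-h_*$. Hence $\nabla X_hn=n$ and $\det\nabla X_h=j(\cdot,h)/j(\cdot,h_*)$ on $\Gamma_{h_*}$. With $b=n/j(\cdot,h_*)$, it follows that
\begin{equation}\label{piolaBC}
u\circ\iota=\zeta b\quad\Longleftrightarrow\quad(\mathcal P_hu)\circ\iota_h=\frac{\zeta\,n}{j(\cdot,h)} .
\end{equation}
We choose $0<T_1\le\min(T,1)$ such that $\|\ov h(t)-h_*\|_{L^\infty}\le r_1/2$ on $[0,T_1]$, and we write $\ov X=X_{\ov h(t)}$, $\ov{\mathcal P}=\mathcal P_{\ov h(t)}$. From now on $I=(t_0,t_1)$ is a subinterval of $(0,T_1)$. \emph{The constants $C$ never depend on $I$.}

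We use the following classical fact on the Stokes system in a smooth bounded connected domain \cite[Chapter IV]{BF}; the proof is the same with periodic directions. Let $k\in\{1,2,3\}$. Given a force in $H^{k-2}$, a divergence in $H^{k-1}$ and a Dirichlet datum in $H^{k-1/2}$ satisfying the flux condition, the unique weak solution belongs to $H^k\times H^{k-1}/\mathbb R$ and depends continuously on the data.

Let $\dot H^k$ be the subspace of $H^k(\Gamma)$ with zero mean, and let $\Pi$ be the projection that removes the mean. We set
\begin{gather*}
\HH=\HH^0=\{(u,\zeta)\in L^2(\F)^d\times\dot H^0\ ;\ \dv u=0,\ \ u\cdot n=0\text{ on }\Gamma_0,\ \ (u\circ\iota)\cdot N_{h_*}=\zeta\},\\
\HH^k=\{(u,\zeta)\in\HH\cap(H^k(\F)^d\times\dot H^k)\ ;\ u=0\text{ on }\Gamma_0,\ \ u\circ\iota=\zeta b\}\qquad(k=1,2),\\
\X_k=\HH^k\times\dot H^{k+2}\qquad(k=0,1,2).
\end{gather*}
The norm of $\X_k$ is written $\|\cdot\|_k$. The notation $(\cdot,\cdot)$ is also used for $L^2$ scalar products and the corresponding dualities. Let $\PP$ be the orthogonal projection from $L^2(\F)^d\times L^2(\Gamma)$ onto $\HH$. Green's formula reads
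\begin{equation}\label{green}
\int_\F u\cdot\nabla p\,dy=\int_\Gamma\zeta\,(p\circ\iota)\,d\Gamma\qquad\text{for }(u,\zeta)\in\HH,\ p\in H^1(\F).
\end{equation}

\begin{Lemma}\label{spaces}
\begin{enumerate}
\item[(i)] There is a linear map $\Lambda\zeta=(\Lambda_F\zeta,\zeta)$ that is bounded from $\dot H^k$ to $\HH^k$ for $k=0,1,2$.
\item[(ii)] $\HH^\perp=\{(\nabla p,-p\circ\iota)\ ;\ p\in H^1(\F)\}$.
\item[(iii)] $\X_2$ is dense in $\X_0$, and $\X_1=[\X_0,\X_2]_{1/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We use a lifting similar to that of \cite{LR}. The field $\kappa\zeta n/j$ has the required boundary values. Its divergence $\zeta\,\partial_r\kappa/j$ contains no derivative of $\zeta$, and has integral $\int_\Gamma\zeta=0$. We subtract the solution of the Stokes system with this divergence, zero force and zero boundary value.

(ii) One inclusion is \eqref{green}. Conversely, let $(\Theta,\varphi)\in\HH^\perp$. Testing with pairs $(u,0)$ gives $\Theta=\nabla p$. Testing with $\Lambda\zeta$ then shows that $\varphi+p\circ\iota$ is a constant, which we subtract from $p$.

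(iii) The map $(u,\zeta,\eta)\mapsto(u-\Lambda_F\zeta,\zeta,\eta)$ identifies $\X_k$, for the three values of $k$, with $\mathcal D(A_0^{k/2})\times\dot H^k\times\dot H^{k+2}$, where $A_0$ is the Dirichlet Stokes operator in $\F$.
\end{proof}

We now introduce the principal part of the linearized system. Let $m=j(\cdot,\ov h)^{-2}$ and $G=\nabla\ov X^\top\nabla\ov X/\det\nabla\ov X$. For $z=(u,\zeta)$ and $V=\ov{\mathcal P}u$, set
\begin{align*}
M(t)z&=\PP(Gu,\ m\zeta),\\
S(t)z&=\PP\Big(-\nu\nabla\ov X^\top(\Delta V)\circ\ov X,\ \ -\gamma\dv_\Gamma(m\nabla\zeta)+2\nu\sqrt m\;n\cdot(D(V)\circ\iota_{\ov h})N_{\ov h}\Big).
\end{align*}
The operator $M$ is self-adjoint and coercive on $\HH$. By \eqref{piola}, \eqref{piolaBC} and an integration by parts,
\begin{equation}\label{formS}
(Sz,\tilde z)=2\nu\int_{\F(t)}D(V):D(\tilde V)\,dx+\gamma\int_\Gamma m\nabla\zeta\cdot\nabla\tilde\zeta\,d\Gamma\qquad(z\in\HH^2,\ \tilde z\in\HH^1).
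\end{equation}
Let $K(t)$ be the formally self-adjoint part of $\eta\mapsto mE(\cdot,\ov h,\nabla\ov h)\cdot\nabla^4\eta$, plus a constant. By G\aa rding's inequality, we can choose this constant so that $(K\eta,\eta)\ge c\|\eta\|_{H^2}^2$ with $c>0$. By ellipticity, $\Pi K:\dot H^{k+4}\to\dot H^k$ is then an isomorphism for every integer $k$. Finally, let
\[
\mathcal A(t)(z,\eta)=\big(M^{-1}[Sz+\PP(0,K\eta)],\ -\zeta\big).
\]
This operator depends smoothly on $t$ in $\mathcal L(\X_2,\X_0)$. We equip
\[
\EE(I)=L^2(I;\X_2)\cap H^1(I;\X_0)\cap C(\ov I;\X_1)
\]
with the sum of the three norms.

\begin{Theorem}\label{maxreg}
Let $\mathcal B\in C([0,T_1];\mathcal L(\X_1,\X_0))$. For $F\in L^2(I;\X_0)$ and $Z_0\in\X_1$, the problem
\[
Z'+(\mathcal A+\mathcal B)Z=F,\qquad Z(t_0)=Z_0
\]
has a unique solution in $\EE(I)$, and $\|Z\|_{\EE(I)}\le C(\|Z_0\|_1+\|F\|_{L^2(I;\X_0)})$. The same holds for $-Z'+(\mathcal A+\mathcal B)Z=F$ with $Z(t_1)=Z_0$.
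\end{Theorem}

Related results for linear walls can be found in \cite{Ray,BMSS}. The multiplier in Step 2 below is the one used in \cite{GH}.

\begin{proof}
In Steps 1 and 2 we fix $t$ and complexify the spaces.

\textbf{Step 1: $\mathcal A$ is maximal accretive.} For the scalar product $(Mz,\tilde z)+(K\eta,\tilde\eta)$ on $\X_0$, the real part of the product of $\mathcal AZ$ with $Z=(z,\eta)$ is $(Sz,z)\ge0$. The resolvent equation can be written
\begin{equation}\label{res}
\lambda Mz+Sz+\PP(0,K\eta)=F_1\in\HH,\qquad\lambda\eta-\zeta=F_2\in\dot H^2.
\end{equation}
For $\lambda=1$, substitute $\eta=\zeta+F_2$. By \eqref{formS}, Korn's inequality and the Lax--Milgram theorem, there is a weak solution in $\{z\in\HH^1\,;\ \zeta\in H^2\}$. Test functions with $\tilde\zeta=0$ show that $V$ solves a Stokes system with an $L^2$ force and an $H^2$ boundary value. Hence $z\in\HH^2$. The test functions $\Lambda\tilde\zeta$ then give $\Pi K\eta\in L^2$, so that $\eta\in\dot H^4$.

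\textbf{Step 2: resolvent estimate.} Let $\operatorname{Re}\lambda\ge1$ and let $Z\in\X_2$ solve \eqref{res}. Put
\[
\mathsf f=\|F_1\|_\HH+\|F_2\|_{H^2},\qquad\mathsf x=|\lambda|\,\|Z\|_0+\|Z\|_2 .
\]
Accretivity gives $\|Z\|_0\le C\mathsf f$, and the second equation gives $|\lambda|\|\eta\|_{H^2}\le\|\zeta\|_{H^2}+\mathsf f$. Take the product of the first equation with $z$. Since $|\lambda|(Mz,z)\le|\lambda(Mz,z)+(Sz,z)|$, we find
\[
|\lambda|^2\|z\|_\HH^2\le C\mathsf f\,|\lambda|\|z\|_\HH+C|\lambda|\|\eta\|_{H^2}\|\zeta\|_{H^2}.
\]
Thus $|\lambda|\|Z\|_0\le C(\|\zeta\|_{H^2}+\mathsf f)$.

Write $F_1=(F_F,F_S)$. By Lemma \ref{spaces}(ii), there is $P\in H^1(\F(t))$ such that
\begin{gather}
\nabla\ov X^\top(\lambda V-\nu\Delta V+\nabla P)\circ\ov X=F_F,\notag\\
\lambda m\zeta-\gamma\dv_\Gamma(m\nabla\zeta)+K\eta=F_S+\sigma,\qquad
\sigma=-\sqrt m\;n\cdot(\mathbb T(V,P)\circ\iota_{\ov h})N_{\ov h}.\label{resS}
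\end{gather}
The Stokes estimate bounds $u$ in $H^2$, and $\sigma$ in $H^{1/2}$ up to a constant. Applying $\Pi$ to \eqref{resS} then bounds $\eta$ in $H^4$. Altogether,
\begin{equation}\label{res1}
\mathsf x+\|\Pi\sigma\|_{H^{1/2}}\le C(\|\zeta\|_{H^2}+\mathsf f).
\end{equation}

Now take the product of \eqref{resS} with $-\Delta_\Gamma\zeta=-\Delta_\Gamma(\lambda\eta-F_2)$. We have
\begin{align*}
\operatorname{Re}(\lambda m\zeta,-\Delta_\Gamma\zeta)&\ge-C|\lambda|\|\zeta\|_{L^2}\|\zeta\|_{H^1},\\
\operatorname{Re}(\dv_\Gamma(m\nabla\zeta),\Delta_\Gamma\zeta)&\ge c\|\zeta\|_{H^2}^2-C\|\zeta\|_{H^2}\|\zeta\|_{H^1},\\
\operatorname{Re}(K\eta,-\Delta_\Gamma\zeta)&\ge-C|\lambda|\|\eta\|_{H^2}\|\eta\|_{H^3}-C\|\eta\|_{H^4}\,\mathsf f,\\
|(F_S+\sigma,\Delta_\Gamma\zeta)|&\le C\mathsf f\,\|\zeta\|_{H^2}+C\|\Pi\sigma\|_{H^{1/2}}\|\zeta\|_{H^{3/2}}.
\end{align*}
In the third line, the real part of $(K\eta,-\Delta_\Gamma\eta)$ is bounded below by G\aa rding's inequality. Its imaginary part is $O(\|\eta\|_{H^2}\|\eta\|_{H^3})$, because $[\Delta_\Gamma,K]$ has order at most five. With \eqref{res1}, we obtain
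\[
\mathsf x^2\le C(\mathsf x+\mathsf f)\big(\|\zeta\|_{H^{3/2}}+\|\eta\|_{H^3}+\mathsf f\big).
\]
By interpolation and $\|Z\|_0\le C\mathsf f$, the last factor is at most $\epsilon\mathsf x+C_\epsilon\mathsf f$ for any $\epsilon>0$. Hence $\mathsf x\le C\mathsf f$.

\textbf{Step 3: conclusion.} By Steps 1 and 2, $-\mathcal A(t)$ generates an analytic semigroup. So does $-\mathcal A(t)-\mathcal B(t)$, since $\mathcal B(t)$ has relative bound zero by Lemma \ref{spaces}(iii). In a Hilbert space, such a generator has maximal $L^2$ regularity \cite{dS}.

We now use the following theorem \cite{PS,ACFP}. If a family of operators is continuous in time with values in $\mathcal L(\X_2,\X_0)$, and each of them has maximal $L^2$ regularity, then the non autonomous problem is well posed in $L^2(\X_2)\cap H^1(\X_0)$, for sources in $L^2(\X_0)$ and initial data in $[\X_0,\X_2]_{1/2}$.

To see that $C$ does not depend on $I$, subtract $e^{-(t-t_0)\mathcal A(0)}Z_0$ from $Z$, extend the new source by zero, and use the estimate on $(0,T_1)$. The backward problem follows by reversing time.
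\end{proof}

\section{Change of variables}\label{sec3}

We take as new unknowns
\[
u=\mathcal P_h^{-1}U,\qquad p=P\circ X_h,\qquad q=\int_0^{h}j(\cdot,r)\,dr,\qquad\zeta=\partial_tq=j(\cdot,h)\,\partial_th .
\]
Then $h$ is a smooth function of $(s,q)$, and $|\F_h|=|\Omega|+\int_\Gamma q$. By \eqref{piolaBC}, incompressibility and \eqref{BC} become the linear condition $(u,\zeta)\in\HH^1$. Define $\mathcal N=(\mathcal N_F,\mathcal N_S)$ by
\begin{align*}
\mathcal N_F(u,\zeta,q)&=\nabla X_h^\top\big[\partial_tU+(U\cdot\nabla)U-\nu\Delta U-g\big]\circ X_h,\\
\mathcal N_S(u,\zeta,q)&=j^{-1}\big[\partial_t^2h-\gamma\Delta_\Gamma\partial_th+\mathcal E(h)+2\nu\,n\cdot(D(U)\circ\iota_h)N_h-g_S\big].
\end{align*}
Here $U=\mathcal P_hu$ and $j=j(\cdot,h)$. After applying the chain rule, we replace $\partial_th$ by $\zeta/j$ and $\partial_t^2h$ by $\partial_t\zeta/j-\zeta^2\partial_rj/j^3$ everywhere. Since $n\cdot N_h=j$, equations \eqref{NS} and \eqref{shell} become
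\[
\mathcal N+(\nabla p,-p\circ\iota)=(f1_B,0).
\]
By Lemma \ref{spaces}(ii), the system is therefore equivalent to
\begin{equation}\label{proj}
\PP\mathcal N(u,\zeta,q)=\PP(f1_B,0),\qquad\partial_tq=\zeta .
\end{equation}

Let $\ov Z=(\ov u,\ov\zeta,\ov q)$ be the smooth solution of \eqref{proj}, with $f=0$, given by the trajectory. We look for a solution $\ov Z+Z$. From now on, $Z=(z,\eta)$ and $z=(u,\zeta)$ denote this perturbation. The volume condition means that $\eta$ has zero mean. Set
\[
\mathcal R(Z)=\PP\big[\mathcal N(\ov Z+Z)-\mathcal N(\ov Z)-D\mathcal N(\ov Z)Z\big].
\]

\begin{Lemma}\label{quad}
There is $r_2>0$, independent of $I$, such that for $\|Z\|_{\EE(I)},\|\tilde Z\|_{\EE(I)}\le r_2$,
\[
\|\mathcal R(Z)-\mathcal R(\tilde Z)\|_{L^2(I;\HH)}\le C\big(\|Z\|_{\EE(I)}+\|\tilde Z\|_{\EE(I)}\big)\|Z-\tilde Z\|_{\EE(I)} .
\]
\end{Lemma}

\begin{proof}
In this proof $(u,\zeta,q)$ stands for $\ov Z+Z$. For small $r_2$ we have $\|h-h_*\|_{L^\infty}\le r_1$. The matrix $\nabla X_h$ is a smooth function of $(y,q,\nabla q)$. By the chain rule and \eqref{elastic}, each component of $\mathcal N$ is a finite sum of products of a smooth function of $(t,y,q,\nabla q)$ by one of the following monomials:
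\begin{align*}
\text{in }\mathcal N_F:&\quad 1,\quad\partial_tu,\quad\nabla^2u,\quad a_1\nabla u,\quad a_1a_2u,\quad u\nabla\zeta,\quad u\nabla^3q,&&a_i\in\{1,u,\zeta,\nabla^2q\},\\
\text{in }\mathcal N_S:&\quad\partial_t\zeta,\quad\nabla\zeta,\quad\nabla^2\zeta,\quad\nabla^4q,\quad(\nabla u)\circ\iota,\quad a_1\nabla^3q,\quad a_1a_2a_3,&&a_i\in\{1,\zeta,\nabla^2q\}.
\end{align*}
Since $d\le3$, the norm of $\EE(I)$ controls, uniformly in $I$,
\[
a_i\text{ in }L^\infty(L^6),\qquad\nabla u,\ \nabla^3q\text{ in }L^2(L^6),\qquad u\text{ in }L^2(L^\infty),\qquad\nabla\zeta,\ \nabla^3q\text{ in }L^\infty(L^2).
\]
By H\"older's inequality and the trace theorem, every monomial is a bounded multilinear map with values in $L^2(L^2)$. The same norm controls $(q,\nabla q)$ in $L^\infty(L^\infty)$, a space in which composition with a smooth function is smooth. So $Z\mapsto\mathcal N(\ov Z+Z)$ is $C^2$ on the ball of radius $r_2$, and its second derivative is bounded independently of $I$. Taylor's formula concludes the proof.
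\end{proof}

We next compute $D\mathcal N(\ov Z)$. The variation of $h$ corresponding to $\eta$ is $\sqrt m\,\eta$. With $V=\ov{\mathcal P}u$, the derivative of $\mathcal N_F$ with respect to $u$ is
\begin{equation}\label{oseen}
\nabla\ov X^\top\big[\partial_tV+(\ov U\cdot\nabla)V+(V\cdot\nabla)\ov U-\nu\Delta V\big]\circ\ov X .
\end{equation}
Its first three terms give $G\partial_tu$ plus a first order operator in $u$. By the list of monomials, the derivatives of $\mathcal N_F$ with respect to $\zeta$ and $q$ have order at most one and three, and they are supported in the collar. In $\mathcal N_S$, the derivative with respect to $u$ is the viscous term appearing in $S$. The derivatives with respect to $\zeta$ and $q$ give $m\partial_t\zeta-\gamma\dv_\Gamma(m\nabla\zeta)+K\eta$, up to terms of order at most one in $\zeta$ and three in $\eta$. Consequently \eqref{proj} reads
\begin{equation}\label{NL}
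Mz'+Sz+\PP(0,K\eta)+L_1z+L_0\eta=\PP(f1_B,0)-\mathcal R(Z),\qquad\eta'=\zeta .
\end{equation}
Here $L_1$ and $L_0$ are $\PP$ composed with spatial differential operators with smooth coefficients, of order at most one and three respectively.

We shall need their transposes. Let $z=(u,\zeta)$ and $w=(v,\chi)$ belong to $\HH^1$, and integrate by parts once in $(L_1z,w)$. The boundary integral involves only $\zeta$ and $\chi$. Hence
\[
(L_1z,w)=(z,L_1^*w)\qquad\text{with }L_1^*\in\mathcal L(\HH^1,\HH).
\]
In the collar coordinates $(s,r-h_*(s))$, the operator $L_0$ differentiates only in $s$. Integrating by parts in $s$, we see that its transpose is bounded from $\HH^k$ to $H^{k-3}(\Gamma)$. We may therefore define $R_1(t)$ and $R_0(t)$ by
\[
(K\eta,R_1w)=(L_0\eta,w),\qquad(K\eta,R_0\xi)=(K'\eta,\xi)\qquad\text{for all }\eta\in\dot H^4,
\]
where $K'=dK/dt$. These operators satisfy
\begin{equation}\label{R}
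R_1\in\mathcal L(\HH^k,\dot H^{k+1})\quad(k=0,1,2),\qquad R_0\in\mathcal L(\dot H^2).
\end{equation}
All these operators depend smoothly on $t$.

\section{Carleman estimate for the Oseen system without boundary conditions}\label{sec4}

By \cite[Lemma 1.1]{FI}, whose proof applies to any compact connected manifold with boundary, there is $\psi\in C^\infty(\ov\F)$ with
\[
\psi>0\text{ in }\F,\qquad\psi=0\text{ on }\partial\F,\qquad\nabla\psi\ne0\text{ in }\ov\F\setminus B .
\]
Let $\alpha=e^{\lambda\psi}-1$, where $\lambda\geq 1$ is the constant fixed in Proposition \ref{heat}, and let $\beta=1+3\max\alpha$. Through $x=\ov X(t,y)$, we also regard $\psi$ and $\alpha$ as functions on
\[
Q_I=\{(t,x)\ ;\ t\in I,\ x\in\F(t)\}.
\]
We define
\begin{gather*}
\ell(t)=\frac{(t-t_0)(t_1-t)}{|I|},\qquad\tau=\ell^{-12},\qquad\delta=\ell^{11},\qquad\mu=\ell^{-13},\\
\Phi=\tau(\alpha-\beta),\qquad\rho=\exp\Big(-\beta\tau+\frac3{2\ell}\Big).
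\end{gather*}
Note that $\ell\le|I|/4$, $|\ell'|\le1$ and $|\ell''|\le1/\ell$. In particular $\tau$ is large when $|I|$ is small, so no other large parameter is needed. The weight $\rho$ depends only on time, vanishes to infinite order at both ends of $I$, and satisfies $|\rho'|\le C\mu\rho$. Since $\tau\delta=1/\ell$,
\begin{equation}\label{gap}
e^{2\Phi}\le\rho^2e^{-1/\ell}\ \text{ where }\alpha\le\delta,\qquad\qquad e^{2\Phi}\ge\rho^2e^{1/\ell}\ \text{ where }\alpha\ge2\delta .
\end{equation}
Finally, we introduce the negative norm
\[
\|v\|_*=\sup\Big\{\int_\F v\cdot\Theta\,dy\ ;\ \|\Theta\|_{H^1(\F)}\le1\Big\}.
\]

\begin{Proposition}\label{carl}
There is $T_0\in(0,T_1]$ such that the following holds for $|I|\le T_0$. Let $v\in L^2(I;H^2(\F)^d)$ be divergence free, and assume that $W=\ov{\mathcal P}v$ satisfies
\begin{equation}\label{curl}
\operatorname{curl}\big(\partial_tW+\nu\Delta W+(\ov U\cdot\nabla)W-(\nabla\ov U)^\top W\big)=0\quad\text{in }\mathcal D'(Q_I).
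\end{equation}
Then
\begin{equation}\label{carl1}
\int_I\rho^2\mu^4\|v\|_*^2\,dt\le C|I|\int_I\rho^2\|v\|_{H^2}^2\,dt+C\int_I\!\int_B|v|^2\,dy\,dt .
\end{equation}
If moreover $\ov U=0$, $\ov h=h_*$ and $\ell^2v\in L^2(I;H^3(\F)^d)$, then each component $v_i$ satisfies
\begin{equation}\label{carl2}
\int_I\rho^2\mu^4\|v_i\|_{L^2}^2\,dt\le C|I|\int_I\rho^2\mu^{-1}\|v\|_{H^3}^2\,dt+C\int_I\!\int_B|v_i|^2\,dy\,dt .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\F^t=\{y\in\F\,;\ \alpha(y)\ge2\delta(t)\}$.

\textbf{Step 1: estimate away from the wall.} Let $\omega_{ik}=\partial_iW_k-\partial_kW_i$. By \eqref{curl} and $\dv W=0$,
\[
|(\partial_t+\nu\Delta)\omega|\le C(|\nabla\omega|+|\nabla W|+|W|),\qquad\Delta W_k=\sum_i\partial_i\omega_{ik}.
\]
Let $\theta=\theta_0(\alpha/\delta)$, where $\theta_0$ is smooth, vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. The functions $\partial_t\theta$, $\nabla\theta$, $\nabla^2\theta$ are supported in $\{\alpha\le\delta\}$ and bounded by $C\tau^2$. Therefore
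\[
|(\partial_t+\nu\Delta)(\theta\omega)|+|\Delta(\theta W)|\le C\big(|\nabla(\theta\omega)|+|\nabla(\theta W)|+|\theta W|\big)+C\tau^21_{\{\alpha\le\delta\}}\sum_{k\le2}|\nabla^kW| .
\]
Apply Proposition \ref{heat} to $\theta\omega$ with the heat operator and to $\theta W$ with the Laplacian, and add the two inequalities. The first group of terms above is absorbed if $T_0$ is small. Using \eqref{gap}, and $W=v$ on $B$, we obtain
\[
\int_I\rho^2e^{1/\ell}\|v\|_{L^2(\F^t)}^2\,dt\le C\int_I\rho^2e^{-1/\ell}\tau^4\|v\|_{H^2}^2\,dt+C\int_I\tau^3e^{2\tau(\max\alpha-\beta)}\|v\|_{H^1(B)}^2\,dt .
\]
Since $\|v\|_{H^1(B)}^2\le C\|v\|_{L^2(B)}\|v\|_{H^2}$, the last integrand is at most
\[
Ce^{-2\beta\tau}\|v\|_{H^2}^2+C\tau^6e^{2\tau(2\max\alpha-\beta)}\|v\|_{L^2(B)}^2 .
\]
Now $e^{-2\beta\tau}\le\rho^2$, and both $e^{-1/\ell}\tau^4$ and $\tau^6e^{-2\tau}$ are bounded. Hence
\begin{equation}\label{interior}
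\int_I\rho^2e^{1/\ell}\|v\|_{L^2(\F^t)}^2\,dt\le C\int_I\rho^2\|v\|_{H^2}^2\,dt+C\int_I\!\int_B|v|^2\,dy\,dt .
\end{equation}

\textbf{Step 2: the layer near the wall.} Since $\psi\ge c\operatorname{dist}(\cdot,\partial\F)$, the set $\F\setminus\F^t$ lies within distance $C\delta$ of $\partial\F$. Integrating the trace inequality over the surfaces parallel to $\partial\F$ gives
\begin{equation}\label{layer}
\|\varphi\|_{L^2(\F\setminus\F^t)}^2\le C\delta\|\varphi\|_{L^2}\|\varphi\|_{H^1}\qquad(\varphi\in H^1(\F)).
\end{equation}
For $k=2,3$, the right hand side is at most
\[
C\delta\|\varphi\|_{L^2}^{2-1/k}\|\varphi\|_{H^k}^{1/k}\le\tfrac12\|\varphi\|_{L^2}^2+C\delta^{2k}\|\varphi\|_{H^k}^2 .
\]
It follows that
\begin{equation}\label{layer2}
\|\varphi\|_{L^2}\le C\|\varphi\|_{L^2(\F^t)}+C\delta^k\|\varphi\|_{H^k}.
\end{equation}
We apply \eqref{layer} to the test field in the definition of $\|v\|_*$, and then \eqref{layer2} with $k=2$ to $v$:
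\[
\|v\|_*\le\|v\|_{L^2(\F^t)}+C\delta^{1/2}\|v\|_{L^2}\le C\|v\|_{L^2(\F^t)}+C\delta^{5/2}\|v\|_{H^2}.
\]
We have $\mu^4\delta^5=\ell^3\le|I|$ and $\mu^4\le C|I|e^{1/\ell}$. So \eqref{carl1} follows from \eqref{interior}.

\textbf{Step 3: a single component.} If $\ov U=0$, then $\omega$ solves the backward heat equation, and so does $\Delta v_i$. This is the observation used in \cite{CG}. Thus
\[
|(\partial_t+\nu\Delta)(\theta\Delta v_i)|+|\Delta(\theta v_i)|\le|\theta\Delta v_i|+C\tau^21_{\{\alpha\le\delta\}}\sum_{k\le3}|\nabla^kv| .
\]
We repeat Step 1 with $\theta\Delta v_i$ and $\theta v_i$. By $\|v_i\|_{H^2(B)}^2\le C\|v_i\|_{L^2(B)}^{2/3}\|v\|_{H^3}^{4/3}$ and Young's inequality, the local term satisfies
\[
\tau^3e^{2\tau(\max\alpha-\beta)}\|v_i\|_{H^2(B)}^2\le Ce^{-2\beta\tau}\|v\|_{H^3}^2+C\tau^9e^{-2\tau}\|v_i\|_{L^2(B)}^2 .
\]
Since $e^{-2\beta\tau}+\rho^2e^{-1/\ell}\tau^4\le C\rho^2\mu^{-1}$, we get
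\[
\int_I\rho^2e^{1/\ell}\|v_i\|_{L^2(\F^t)}^2\,dt\le C\int_I\rho^2\mu^{-1}\|v\|_{H^3}^2\,dt+C\int_I\!\int_B|v_i|^2\,dy\,dt .
\]
Inequality \eqref{carl2} now follows from \eqref{layer2} with $k=3$, because $\mu^4\delta^6=\ell\mu^{-1}$.
\end{proof}

\section{Carleman estimate for the linearized system}\label{sec5}

The adjoint state is written $Y=(w,\xi)$, with $w=(v,\chi)$. It solves
\begin{equation}\label{adj}
-(Mw)'+Sw+\PP(0,K\xi)+L_1^*w=0,\qquad-\xi'=\chi+R_1w+R_0\xi\qquad\text{in }I .
\end{equation}
By \eqref{R}, this system has the form $-Y'+(\mathcal A+\mathcal B)Y=0$ of Theorem \ref{maxreg}. It therefore has a unique solution in $\EE(I)$ for each final value $Y(t_1)\in\X_1$. For such a solution we set
\[
J_0=\int_I\rho^2\mu^2\|Y\|_0^2\,dt,\qquad J_2=\int_I\rho^2\|Y\|_2^2\,dt,\qquad J_*=\int_I\rho^2\mu^4\|v\|_*^2\,dt .
\]
These three quantities are finite. We first show that the fluid velocity determines the whole state.

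\begin{Lemma}\label{structure}
We have $J_0+J_2\le CJ_*$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: regularity.} The function $\rho Y$ vanishes at $t_1$ and solves the backward problem with source $-\rho'Y$. Theorem \ref{maxreg} gives $J_2\le CJ_0$.

\textbf{Step 2: the velocities.} Multiplying the inequalities
\[
\|v\|_{L^2}^2\le\|v\|_*\|v\|_{H^1},\qquad\|v\|_{H^1}^2\le C\|v\|_{L^2}\|v\|_{H^2},
\]
we find $\|v\|_{L^2}\|v\|_{H^1}\le C\|v\|_*\|v\|_{H^2}$. Since $v\circ\iota=\chi b$, the trace inequality gives $\|w\|_\HH^2\le C\|v\|_{L^2}\|v\|_{H^1}$. Consequently
\begin{equation}\label{vel}
\int_I\rho^2\mu^2\|w\|_\HH^2\,dt\le CJ_*^{1/2}J_2^{1/2}\le CJ_*^{1/2}J_0^{1/2}.
\end{equation}

\textbf{Step 3: the displacement.} Take the product of the first equation of \eqref{adj} with $\Lambda\xi\in\HH^2$. Since $S$ is symmetric,
\begin{equation}\label{equi}
(K\xi,\xi)=\frac d{dt}(Mw,\Lambda\xi)-(Mw,\Lambda\xi')-(w,(S+L_1)\Lambda\xi).
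\end{equation}
The second equation of \eqref{adj} and \eqref{R} give $\|\xi'\|_{L^2}\le C\|Y\|_0$. By Lemma \ref{spaces}(i), the last two terms of \eqref{equi} are thus bounded by $C\|w\|_\HH\|Y\|_0$.

For the first term, we use \eqref{green} with $p=\kappa m\xi$ to turn the integral on $\Gamma$ into an integral on $\F$:
\[
(Mw,\Lambda\xi)=\int_\F v\cdot\big(G\Lambda_F\xi+\nabla(\kappa m\xi)\big)\,dy .
\]
Hence $|(Mw,\Lambda\xi)|\le C\|v\|_*\|\xi\|_{H^2}$.

Multiply \eqref{equi} by $\rho^2\mu^2$ and integrate by parts in time. As $|(\rho^2\mu^2)'|\le C\rho^2\mu^3$, we obtain
\[
\int_I\rho^2\mu^2\|\xi\|_{H^2}^2\,dt\le C\int_I\rho^2\big(\mu^3\|v\|_*+\mu^2\|w\|_\HH\big)\|Y\|_0\,dt .
\]
Together with \eqref{vel} and the Cauchy--Schwarz inequality, this yields
\[
J_0\le CJ_*^{1/2}J_0^{1/2}+CJ_*^{1/4}J_0^{3/4}.
\]
Hence $J_0\le CJ_*$, and Step 1 completes the proof.
\end{proof}

\begin{Proposition}\label{coupled}
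If $T_0$ is small enough and $|I|\le T_0$, every solution $Y\in\EE(I)$ of \eqref{adj} satisfies
\begin{equation}\label{carl3}
\int_I\rho^2\big(\mu^2\|Y\|_0^2+\|Y\|_2^2\big)\,dt\le C\int_I\!\int_B|v|^2\,dy\,dt .
\end{equation}
Under the assumptions of Theorem \ref{reduced}, one can replace $v$ on the right by $\hat v=(v_1,\dots,v_{d-1},0)$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: the general case.} Let $V\in C_c^\infty(Q_I)^d$ be divergence free. Test the first equation of \eqref{adj} with $z=(\ov{\mathcal P}^{-1}V,0)$. This gives $\int_I(Mz'+Sz+L_1z,w)\,dt=0$. By \eqref{oseen} and \eqref{piola}, the field $W=\ov{\mathcal P}v$ therefore satisfies
\begin{equation}\label{weak}
\iint_{Q_I}\big(\partial_tV+(\ov U\cdot\nabla)V+(V\cdot\nabla)\ov U-\nu\Delta V\big)\cdot W\,dx\,dt=0,
\end{equation}
which implies \eqref{curl}. Lemma \ref{structure} and \eqref{carl1} now give
\[
J_0+J_2\le C|I|J_2+C\int_I\!\int_B|v|^2\,dy\,dt .
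\]
The first term on the right is absorbed when $T_0$ is small.

\textbf{Step 2: removing the last component.} From now on we are in the setting of Theorem \ref{reduced}. Given $\Theta\in H^1(\F)^d$, let
\[
p(y)=\int_{y_d}^{1+h_*(y_1,\dots,y_{d-1})}\Theta_d(y_1,\dots,y_{d-1},r)\,dr .
\]
Then $\|p\|_{H^1}\le C\|\Theta\|_{H^1}$ and $p\circ\iota=0$. By \eqref{green}, $\int_\F v\cdot\Theta=\int_\F v\cdot(\Theta+\nabla p)$. The last component of $\Theta+\nabla p$ vanishes, so
\begin{equation}\label{hor}
\|v\|_*\le C\|\hat v\|_{L^2}.
\end{equation}

\textbf{Step 3: one more derivative.} System \eqref{adj} is now autonomous, and $R_0=0$. By analyticity of the semigroup, $Y$ is smooth on $[t_0,t_1)$ with values in $\X_2$, and $\|Y^{(k)}(t)\|_2=O(\ell^{-k-1})$. The derivative $Y'$ also solves \eqref{adj}. Theorem \ref{maxreg}, applied to $\rho\mu^{-1}Y'$, gives
\[
\int_I\rho^2\mu^{-2}\|Y'\|_2^2\,dt\le C\int_I\rho^2\|Y'\|_0^2\,dt\le CJ_2 .
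\]
By interpolation, $\int_I\rho^2\mu^{-1}\|Y'\|_1^2\,dt\le CJ_2$.

By \eqref{weak}, $v$ solves the stationary Stokes system with force $\partial_tv$. Its boundary value is determined by $\chi=-\xi'-R_1w$. The Stokes estimate and \eqref{R} imply
\[
\|v\|_{H^3}\le C\big(\|\partial_tv\|_{H^1}+\|\chi\|_{H^3}\big)\le C\big(\|Y'\|_1+\|Y\|_2\big).
\]
Thus $\ell^2v\in L^2(I;H^3)$ and $\int_I\rho^2\mu^{-1}\|v\|_{H^3}^2\,dt\le CJ_2$. We combine Lemma \ref{structure}, \eqref{hor} and \eqref{carl2} for $i<d$, and absorb the term $C|I|J_2$ as in Step 1.
\end{proof}

\section{Null controllability for the linearized system}\label{sec6}

We consider
\begin{equation}\label{lin}
Mz'+Sz+\PP(0,K\eta)+L_1z+L_0\eta=\PP(f1_B,0),\qquad\eta'=\zeta,\qquad Z(t_0)=Z_0 .
\end{equation}
Theorem \ref{maxreg} applies to this system, with $\mathcal BZ=(M^{-1}(L_1z+L_0\eta),0)$.

\begin{Proposition}\label{null}
Let $|I|\le T_0$ and $Z_0\in\X_1$. There is $f\in L^2(I\times B)^d$ such that the solution of \eqref{lin} satisfies $Z(t_1)=0$ and
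\[
\|f\|_{L^2(I\times B)}+\|Z\|_{\EE(I)}\le e^{C/|I|^{12}}\|Z_0\|_1 .
\]
Under the assumptions of Theorem \ref{reduced}, one can take $f_d=0$.
\end{Proposition}

\begin{proof}
Let $Y$ solve \eqref{adj}, and let $I'$ be the middle half of $I$. Multiply $Y$ by a cut-off function of time that equals $1$ before $I'$ and $0$ after $I'$. Theorem \ref{maxreg} gives
\[
\|Y(t_0)\|_0^2\le C|I|^{-2}\int_{I'}\|Y\|_0^2\,dt .
\]
On $I'$ we have $\ell\ge3|I|/16$. Proposition \ref{coupled} thus yields the observability inequality
\begin{equation}\label{obs}
\|Y(t_0)\|_0\le e^{C/|I|^{12}}\|v\|_{L^2(I\times B)} .
\end{equation}

Set $\langle Z,Y\rangle_t=(M(t)z,w)-(K(t)\eta,\xi)$. For solutions of \eqref{lin} and \eqref{adj}, the definitions of $L_1^*$, $R_1$ and $R_0$ give
\begin{align*}
\frac d{dt}(Mz,w)&=\int_Bf\cdot v\,dy-(K\eta,\chi)-(L_0\eta,w)+(\zeta,K\xi),\\
\frac d{dt}(K\eta,\xi)&=(\zeta,K\xi)-(K\eta,\chi)-(L_0\eta,w).
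\end{align*}
Therefore
\[
\langle Z(t_1),Y(t_1)\rangle_{t_1}=\langle Z_0,Y(t_0)\rangle_{t_0}+\int_I\!\int_Bf\cdot v\,dy\,dt .
\]
By \eqref{obs}, the linear form $v|_{I\times B}\mapsto-\langle Z_0,Y(t_0)\rangle_{t_0}$ is well defined on a subspace of $L^2(I\times B)^d$, with norm at most $e^{C/|I|^{12}}\|Z_0\|_0$. Let $f$ represent it, with the same bound. Then $\langle Z(t_1),Y(t_1)\rangle_{t_1}=0$ for every $Y(t_1)\in\X_1$. The choice $Y(t_1)=(z(t_1),-\eta(t_1))$ gives $Z(t_1)=0$. The bound on $Z$ follows from Theorem \ref{maxreg}.

In the setting of Theorem \ref{reduced}, we argue with $\hat v$ in place of $v$, in the space of fields whose last component is zero.
\end{proof}

\section{Fixed point}\label{sec7}

We pass to the nonlinear system by an iteration on shrinking time intervals. This is a form of the method of Liu, Takahashi and Tucsnak \cite{LTT}; see also the presentation in \cite{Ma}.

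\begin{Lemma}\label{step}
There exist $C_1>0$ and $r_3\in(0,1/2]$ with the following property. Let $|I|\le T_0$ and $Z_0\in\X_1$, and assume that
\[
x:=e^{C_1/|I|^{12}}\|Z_0\|_1\le r_3 .
\]
Then \eqref{NL} has a solution $(Z,f)$ on $I$ such that
\[
Z(t_0)=Z_0,\qquad\|f\|_{L^2(I\times B)}+\|Z\|_{\EE(I)}\le x,\qquad\|Z(t_1)\|_1\le x^2 .
\]
Under the assumptions of Theorem \ref{reduced}, one can take $f_d=0$.
\end{Lemma}

\begin{proof}
Let $(Z^\flat,f)$ be given by Proposition \ref{null}, and let $\epsilon=\|Z^\flat\|_{\EE(I)}$. For $F\in L^2(I;\HH)$, let $\mathcal GF$ be the solution of \eqref{lin} with zero initial value and with $F$ as right hand side of the first equation. By Theorem \ref{maxreg} and Lemma \ref{quad}, the map
\[
Z\mapsto Z^\flat-\mathcal G\mathcal R(Z)
\]
is a contraction of the ball of radius $2\epsilon$ in $\EE(I)$, as soon as $\epsilon$ is below a threshold independent of $I$. Its fixed point solves \eqref{NL} with $Z(t_0)=Z_0$. Since $Z^\flat(t_1)=0$,
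\[
\|Z(t_1)\|_1\le\|\mathcal G\mathcal R(Z)\|_{\EE(I)}\le C\epsilon^2 .
\]
As $|I|\le1$, all multiplicative constants are absorbed by taking $C_1$ large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{reduced}]
The initial value of the perturbation is
\[
Z^0=\Big(\mathcal P_{h^0}^{-1}U^0-\ov U(0),\quad j(\cdot,h^0)h^1-\ov\zeta(0),\quad\int_{h_*}^{h^0}j(\cdot,r)\,dr\Big).
\]
By \eqref{CC}, \eqref{piolaBC} and the volume condition, $Z^0\in\X_1$. The matrix $\nabla X_{h^0}-I_d$ is $O(\varepsilon_0)$ in $H^2(\F)$, a space of multipliers of $H^1(\F)$. It follows that $\|Z^0\|_1\le C\varepsilon_0$.

Let $\vartheta=(2/3)^{1/12}$. Divide $(0,T_0)$ into consecutive intervals $I_k=(s_k,s_{k+1})$ of lengths $T_0(1-\vartheta)\vartheta^k$, $k\ge0$. Then
\[
\frac{C_1}{|I_k|^{12}}=c_*\Big(\frac32\Big)^k,\qquad\text{where }c_*=\frac{C_1}{(T_0(1-\vartheta))^{12}} .
\]
Starting from $Z(0)=Z^0$, we apply Lemma \ref{step} on $I_0,I_1,\dots$ in turn. Set
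\[
x_k=e^{4c_*(3/2)^k}\|Z(s_k)\|_1 .
\]
If $x_k\le r_3$, the lemma applies on $I_k$ and gives
\[
\|f\|_{L^2(I_k\times B)}+\|Z\|_{\EE(I_k)}\le x_k,\qquad
x_{k+1}\le e^{6c_*(3/2)^k}e^{2c_*(3/2)^k}\|Z(s_k)\|_1^2=x_k^2 .
\]
Choose $\varepsilon$ so small that $x_0\le r_3$. Then the construction continues for all $k$, and $x_k\le2^{-k}x_0$. Joining the pieces, we obtain a solution $Z\in\EE(0,T_0)$ of \eqref{NL} with
\[
Z(T_0)=0,\qquad\|f\|_{L^2((0,T_0)\times B)}\le2x_0\le C\varepsilon_0 .
\]

Lemma \ref{spaces}(ii) provides a pressure $p\in L^2(0,T_0;H^1(\F))$. We return to the variables $(U,P,h)$. The product estimates in the proof of Lemma \ref{quad} show that they form a strong solution on $(0,T_0)$. At time $T_0$, its state is that of the trajectory. We extend it to $[T_0,T]$ by $(\ov U,\ov P,\ov h)$, with $f=0$.

Finally, $X_h$ is the identity on $B$, so the control is the same in both sets of variables. In particular, it satisfies $f_d=0$ in the setting of Theorem \ref{reduced}.
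\end{proof}

\appendix
\section{Carleman estimate for the heat and Laplace operators}

The following inequality is the interior part of the estimate of Fursikov and Imanuvilov \cite{FI}. We include a proof because our function $\psi$ depends on time. The notation is that of Section \ref{sec4}.

\begin{Proposition}\label{heat}
There exist $\lambda\ge1$, $T_0>0$ and $C>0$ with the following property. Let $|I|\le T_0$ and $\mathcal Q=\epsilon\partial_t+\Delta$, with $\epsilon\in\{0,1/\nu\}$. Let $\varphi$ be supported in $\{\alpha\ge\delta/2\}$, and assume that $\ell^k\varphi$, $\ell^k\nabla\varphi$ and $\ell^k\mathcal Q\varphi$ belong to $L^2(Q_I)$ for some $k$. Then
\[
\iint_{Q_I}e^{2\Phi}\big(\tau^3|\varphi|^2+\tau|\nabla\varphi|^2\big)\,dx\,dt\le C\iint_{Q_I}e^{2\Phi}|\mathcal Q\varphi|^2\,dx\,dt+C\int_I\!\int_Be^{2\Phi}\tau^3|\varphi|^2\,dx\,dt .
\]
\end{Proposition}

\begin{proof}
The weight $e^\Phi\le e^{-\tau}$ vanishes to infinite order at both ends of $I$. By a cut-off in time and a mollification, it suffices to prove the inequality for $\varphi\in C_c^\infty(Q_I)$.

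Let $c_0=1+\sup|\nabla^2\psi|$, where the supremum is taken over $t\in[0,T_1]$ and $x\in\F(t)$. Let $a=c_0\lambda e^{\lambda\psi}$. Since $\nabla^2\alpha=\lambda e^{\lambda\psi}(\lambda\nabla\psi\otimes\nabla\psi+\nabla^2\psi)$,
\begin{equation}\label{convex}
\nabla^2\alpha+aI_d\ge I_d,\qquad
\nabla^2\alpha(\nabla\alpha,\nabla\alpha)-a|\nabla\alpha|^2\ge\lambda^3e^{3\lambda\psi}|\nabla\psi|^2\big(\lambda|\nabla\psi|^2-2c_0\big).
\end{equation}
We fix $\lambda$ so that the last quantity is at least $1$ outside $B$.

Put $w=e^\Phi\varphi$. Then $e^\Phi\mathcal Q\varphi=\mathcal Q_1w+\mathcal Q_2w$, where
\[
\mathcal Q_1=\Delta+|\nabla\Phi|^2-\epsilon\partial_t\Phi,\qquad\mathcal Q_2=\epsilon\partial_t-2\nabla\Phi\cdot\nabla-\Delta\Phi .
\]
Integrations by parts give, for the scalar product of $L^2(Q_I)$,
\begin{align*}
2(\mathcal Q_1w,\mathcal Q_2w)&=\iint4\nabla^2\Phi(\nabla w,\nabla w)+\big[4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi-4\epsilon\nabla\Phi\cdot\nabla\partial_t\Phi+\epsilon^2\partial_t^2\Phi\big]w^2,\\
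-(\mathcal Q_1w,\tau aw)&=\iint\tau a|\nabla w|^2-\tau\big[a|\nabla\Phi|^2-\epsilon a\,\partial_t\Phi+\tfrac12\Delta a\big]w^2 .
\end{align*}
We have $|\partial_t\Phi|+|\nabla\partial_t\Phi|\le C\tau/\ell$ and $|\partial_t^2\Phi|\le C\tau/\ell^2$. Add four times the second identity to the first, and use \eqref{convex}:
\[
2(\mathcal Q_1w,\mathcal Q_2w-2\tau aw)\ge\iint\Big(4\tau|\nabla w|^2+\big(4\tau^3-C\tau^2/\ell\big)w^2\Big)-C\int_I\!\int_B\tau^3w^2 .
\]
The left hand side is at most
\[
\|\mathcal Q_1w+\mathcal Q_2w-2\tau aw\|^2\le2\|e^\Phi\mathcal Q\varphi\|^2+C\|\tau w\|^2 .
\]
Since $\tau^2\le\tau^2/\ell=\ell^{11}\tau^3$, the lower order terms are absorbed when $T_0$ is small. We conclude by using $e^\Phi|\nabla\varphi|\le|\nabla w|+C\tau|w|$.
\end{proof}

\end{document}
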